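\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A pigeonhole proof for $G$-parking functions]
{A pigeonhole proof of the bijections between $G$-parking functions
and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a directed graph $G$, Chebikin and Pylyavskyy showed that every
proper set of tree orders defines a bijection from the rooted spanning
trees of $G$ to the $G$-parking functions. We give a short
self-contained proof of their theorem that constructs no inverse map.
Their map extends to all ways of choosing one edge out of each
non-root vertex, cycles allowed. The extension is an injection between
two product sets of the same size, and its value is a $G$-parking
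function exactly when the chosen edges form a tree.
\end{abstract}

\maketitle

\section{Introduction}

A classical \emph{parking function} is a sequence $(b_1,\dots,b_n)$ of
non-negative integers that has at least $k$ terms smaller than $k$ for
each $k\leq n$. These sequences go back to Konheim and Weiss
\cite{KW}. There are $(n+1)^{n-1}$ of them, as many as there are trees
on $n+1$ labeled vertices, and Fran\c con \cite{Fran} gave a whole
family of bijections between the two sets.

Now let $G$ be a directed graph with vertex set $\{0,\dots,n\}$.
Following Postnikov and Shapiro \cite{Post}, call a sequence
$(b_1,\dots,b_n)$ of non-negative integers a \emph{$G$-parking
function} if every non-empty set $U\subseteq\{1,\dots,n\}$ contains a
vertex $j$ with more than $b_j$ edges to the complement of $U$. They
proved that $G$-parking functions are equinumerous with the spanning
trees of $G$ directed towards $0$. For undirected graphs this comes
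from Dhar's work on the sandpile model \cite{Dhar}, and bijections
can be found in \cite{Maj,Cori,Perk}.

For an arbitrary digraph, Chebikin and Pylyavskyy \cite{CP} obtained
one bijection $\Theta$ for each \emph{proper set of tree orders}.
Their proof grows a tree from a parking function by an algorithm,
determines the order in which the algorithm adds vertices, and then
checks both compositions with $\Theta$. Kosti\'c and Yan \cite{KY}
treat a larger family, also by showing that two algorithms are inverse
to each other. For undirected graphs, Frizzell \cite{Friz} shows that
a general tree-growing algorithm is injective, takes surjectivity from
the known count, and identifies the algorithm of \cite{CP} as a
special case by a separate induction.

In this paper we prove the theorem of \cite{CP} in full generality,
with no algorithm and without assuming the count. We extend $\Theta$
from spanning trees to all choices of one edge out of each non-root
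vertex. The domain and the target then visibly have the same size, so
surjectivity follows from injectivity, and injectivity comes down to
comparing two vertices. The whole proof is in Section
\ref{bijections}; the later sections contain an example and some
by-products, including an explicit inverse.

Several ingredients come from earlier work. The first half of Lemma
\ref{parking} is the argument of \cite[Lemma 2.2]{CP}, and the device
of comparing two vertices inside a common subtree occurs in
\cite[Lemma 2.3]{CP}. Examining the first place where two lists differ
is standard; see for example \cite{Perk}. Our two product sets are
compared in probabilistic form by Kempe, Kleinberg, and Tardos
\cite{KKT}, as explained in Section \ref{sandpiles}. The extension of
$\Theta$, and its use to dispense with a proof of surjectivity, appear
to be new.

\section{An extended family of bijections}\label{bijections}

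We first recall the setting of \cite{CP}. The digraph $G$ is finite
and has no loops. It may have parallel edges, and each class of
parallel edges carries a fixed total order. By a \emph{tree} we mean a
subtree of $G$ that contains $0$ and has all its edges directed
towards $0$. Write $\mathcal T_G$ for the set of spanning trees and
$\mathcal P_G$ for the set of $G$-parking functions.

A \emph{proper set of tree orders} assigns to each tree $T$ a total
order $\pi(T)$ of its vertices in such a way that
\begin{enumerate}
\item the head of each edge of $T$ precedes its tail;
\item for each tree $t\subseteq T$, the order $\pi(t)$ is the
restriction of $\pi(T)$.
\end{enumerate}

Any total order of the vertices of $G$ sorts the edges out of a vertex
$j$ into a list: compare their heads, and break ties by the fixed
order on parallel edges. The \emph{rank} of an edge is the number of
edges before it in this list. For $T\in\mathcal T_G$, put
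$\Theta(T)=(b_1,\dots,b_n)$, where $b_j$ is the rank, with respect to
$\pi(T)$, of the edge of $T$ out of $j$.

\begin{theorem}[Chebikin and Pylyavskyy]\label{main}
For every proper set of tree orders, $\Theta$ maps $\mathcal T_G$
bijectively onto $\mathcal P_G$.
\end{theorem}

\begin{proof}
Let $\mathcal F_G$ be the set of spanning subgraphs of $G$ with one
edge out of each of $1,\dots,n$ and none out of $0$. Let $d_j$ be the
out-degree of $j$ in $G$, and let
$\mathcal B_G=\prod_{j=1}^n\{0,\dots,d_j-1\}$. Then
$$
|\mathcal F_G|=d_1\cdots d_n=|\mathcal B_G|.
$$
We have $\mathcal T_G\subseteq\mathcal F_G$, and taking $U=\{j\}$
shows that $\mathcal P_G\subseteq\mathcal B_G$.

For $F\in\mathcal F_G$, the paths of $F$ that end at $0$ form a tree
$R(F)$. Let $\pi(F)$ list \emph{the vertices of $R(F)$ in the order
$\pi(R(F))$, followed by the other vertices of $G$ in increasing
order}. Taking ranks with respect to $\pi(F)$ extends $\Theta$ to a
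map $\mathcal F_G\to\mathcal B_G$.

Suppose that $\Theta(F)=(b_1,\dots,b_n)$ and that $S$ is an initial
segment of $\pi(F)$. The edges from $j$ to $S$ come first in the list
of edges out of $j$, so
\begin{equation}\label{key}\tag{$*$}
\parbox{0.82\textwidth}{$F$ has an edge from $j$ to $S$ if and only if
$G$ has more than $b_j$ such edges, and in that case $F$ uses the
$(b_j+1)$-st of them.}
\end{equation}

\begin{lemma}\label{parking}
Let $F\in\mathcal F_G$. Then $\Theta(F)\in\mathcal P_G$ if and only if
$F\in\mathcal T_G$.
\end{lemma}

\begin{proof}
Suppose that $F$ is a tree and $\emptyset\neq U\subseteq\{1,\dots,n\}$.
Let $j$ be the first vertex of $U$ in $\pi(F)$, and let $S$ consist of
the vertices before $j$. By (1), $F$ has an edge from $j$ to $S$. By
\eqref{key}, $G$ has more than $b_j$ edges from $j$ to $S$, and $S$ is
disjoint from $U$.

If $F$ is not a tree, let $S$ be the vertex set of $R(F)$. Its
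complement $U$ is non-empty, and $F$ has no edge from $U$ to $S$. By
\eqref{key}, $U$ violates the parking condition.
\end{proof}

\begin{lemma}\label{injective}
The map $\Theta:\mathcal F_G\to\mathcal B_G$ is injective.
\end{lemma}

\begin{proof}
Let $\Theta(F)=\Theta(F')$. The vertex order and the ranks determine
the edges, so it suffices to show that $\pi(F)=\pi(F')$. If not, the
two orders begin with a common sequence $S$, followed by $u$ in
$\pi(F)$ and by $u'\neq u$ in $\pi(F')$. Thus they compare $u$ and
$u'$ in opposite ways. By \eqref{key}, $F$ and $F'$ have the same
edges ending in $S$.

If $u\notin R(F)$ and $u'\notin R(F')$, then both orders compare $u$
and $u'$ as integers, which is impossible. So by symmetry we may
assume $u\in R(F)$. By (1), every edge of the path from $u$ to $0$ in
$F$ ends in $S$, so this path also lies in $F'$. Hence $R(F')$
contains $u$, and therefore contains $u'$, which is earlier in
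$\pi(F')$. In the same way, the path from $u'$ to $0$ in $F'$ also
lies in $F$. The union of the two paths is a tree contained in both
$R(F)$ and $R(F')$. By (2), the two orders agree on $u$ and $u'$, a
contradiction.
\end{proof}

Since $|\mathcal F_G|=|\mathcal B_G|$, Lemma \ref{injective} shows
that $\Theta:\mathcal F_G\to\mathcal B_G$ is a bijection. By Lemma
\ref{parking}, the preimage of $\mathcal P_G$ is $\mathcal T_G$.
\end{proof}

\section{An example}\label{examples}

Let $G$ be the four-cycle with consecutive vertices $0,1,3,2$, each
edge taken in both directions. Order the vertices of each tree by
distance to the root, breaking ties by label; this is the
breadth-first search order of \cite{CP}. The table shows all eight
elements of $\mathcal F_G$, with a bar after the last vertex of
$R(F)$.
$$
\begin{array}{c|c|c}
\text{edges of }F & \pi(F) & \Theta(F)\\ \hline
(1,0),\ (2,0),\ (3,1) & 0\ 1\ 2\ 3\ | & (0,0,0)\\
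(1,0),\ (2,0),\ (3,2) & 0\ 1\ 2\ 3\ | & (0,0,1)\\
(1,0),\ (2,3),\ (3,1) & 0\ 1\ 3\ 2\ | & (0,1,0)\\
(1,3),\ (2,0),\ (3,2) & 0\ 2\ 3\ 1\ | & (1,0,0)\\ \hline
(1,0),\ (2,3),\ (3,2) & 0\ 1\ |\ 2\ 3 & (0,1,1)\\
(1,3),\ (2,0),\ (3,1) & 0\ 2\ |\ 1\ 3 & (1,0,1)\\
(1,3),\ (2,3),\ (3,1) & 0\ |\ 1\ 2\ 3 & (1,1,0)\\
(1,3),\ (2,3),\ (3,2) & 0\ |\ 1\ 2\ 3 & (1,1,1)
\end{array}
$$
Each point of $\mathcal B_G=\{0,1\}^3$ occurs once. The upper four
rows match the spanning trees with the $G$-parking functions. In each
lower row, the vertices after the bar form a set $U$ that violates the
parking condition.

\section{More consequences of the proof}\label{more}

The second paragraph of the proof of Lemma \ref{injective} makes no
use of ranks. It establishes the following property for all
$F,F'\in\mathcal F_G$:
\begin{enumerate}
\item[(A)] if $\pi(F)$ and $\pi(F')$ begin with the same sequence $S$
of at most $n$ vertices, and $F$ and $F'$ have the same edges ending
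in $S$, then the next vertex is the same in both orders.
\end{enumerate}
This yields an explicit inverse of $\Theta$. For $b\in\mathcal B_G$
and a total order $\sigma$ of the vertices of $G$, let
$F_b(\sigma)\in\mathcal F_G$ use, out of each $j$, the edge of rank
$b_j$ with respect to $\sigma$.

\begin{proposition}\label{inverse}
Start from any order $\sigma_0$, and put
$\sigma_{m+1}=\pi(F_b(\sigma_m))$. Then $\Theta^{-1}(b)=F_b(\sigma_n)$.
\end{proposition}

\begin{proof}
Let $F=\Theta^{-1}(b)$, so that $F=F_b(\pi(F))$. Suppose that
$\sigma_m$ and $\pi(F)$ begin with the same sequence $S$ of $m<n$
vertices, as they do for $m=0$. Then $F_b(\sigma_m)$ and $F$ have the
same edges ending in $S$. Applying (A) to the initial segments of $S$
of lengths $0,1,\dots,m$ in turn, we find that $\sigma_{m+1}$ and
$\pi(F)$ agree in their first $m+1$ places. By induction, $\sigma_n$
agrees with $\pi(F)$ in the first $n$ places, and hence in all $n+1$.
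\end{proof}

The proof of Theorem \ref{main} also applies to orders that do not
satisfy (2). List the vertices of $F\in\mathcal F_G$, starting from
$0$, by any deterministic rule that sees only the sequence $S$ listed
so far and the edges of $F$ ending in $S$, and that picks an unlisted
tail of one of these edges whenever there is one. Such a rule lists
$R(F)$ first, with heads before tails, which is all that Lemma
\ref{parking} needs. It satisfies (A) by definition, which is all that
Lemma \ref{injective} needs. Hence each such rule gives a bijection
$\mathcal T_G\to\mathcal P_G$. On spanning trees, the orders that
Kosti\'c and Yan \cite{KY} define from choice functions are of this
kind.

\section{The extended bijection and the sandpile model}\label{sandpiles}

Dhar's burning algorithm \cite{Dhar}, in the form given in
\cite[Section 5]{CP}, can be run on any $b\in\mathcal B_G$. Initially
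only $0$ is burnt, and a vertex $j$ burns once more than $b_j$ of its
edges lead to burnt vertices. The extended bijection describes the
outcome whether or not $b$ is a $G$-parking function.

\begin{proposition}\label{burning}
If $b=\Theta(F)$, then the vertices that eventually burn are exactly
those of $R(F)$.
\end{proposition}

\begin{proof}
By (1) and \eqref{key}, each vertex $j\neq0$ of $R(F)$ has more than
$b_j$ edges to vertices preceding it in $\pi(F)$. So all of $R(F)$
burns, by induction along $\pi(F)$. By \eqref{key} again, a vertex
$j\notin R(F)$ has at most $b_j$ edges to $R(F)$, so no vertex can be
the first one outside $R(F)$ to burn.
\end{proof}

In particular, when all $d_j$ are positive, the burnt set of a
uniformly random $b\in\mathcal B_G$ has the same distribution as the
vertex set of $R(F)$ for a uniformly random $F\in\mathcal F_G$. This
consequence is known. Up to reversal of the edges, it is the
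equivalence between the linear threshold model and its live-edge
description, due to Kempe, Kleinberg, and Tardos \cite{KKT}, in the
case where each edge out of $j$ has weight $1/d_j$. Proposition
\ref{burning} shows that every proper set of tree orders realizes this
equivalence by a bijection.

\begin{thebibliography}{99}

\bibitem{CP}
D. Chebikin and P. Pylyavskyy: A family of bijections between
$G$-parking functions and spanning trees, {\it J. Combinatorial
Theory, Ser. A} {\bf 110} (2005), 31--41; arXiv:math/0307292.

\bibitem{Cori}
R. Cori and Y. Le Borgne: The sand-pile model and Tutte polynomials,
{\it Advances in Applied Mathematics} {\bf 30} (2003), 44--52.

\bibitem{Dhar}
D. Dhar: Self-organized critical state of sandpile automaton models,
{\it Physical Review Letters} {\bf 64} (1990), 1613--1616.

\bibitem{Fran}
J. Fran\c con: Acyclic and parking functions, {\it J. Combinatorial
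Theory, Ser. A} {\bf 18} (1975), 27--35.

\bibitem{Friz}
C. Frizzell: Generalized bijective maps between $G$-parking functions,
spanning trees, and the Tutte polynomial, preprint arXiv:2005.06456,
2020.

\bibitem{KKT}
D. Kempe, J. Kleinberg, and \'E. Tardos: Maximizing the spread of
influence through a social network, {\it Proceedings of the Ninth ACM
SIGKDD International Conference on Knowledge Discovery and Data
Mining} (2003), 137--146.

\bibitem{KW}
A. G. Konheim and B. Weiss: An occupancy discipline and applications,
{\it SIAM J. Applied Mathematics} {\bf 14} (1966), 1266--1274.

\bibitem{KY}
D. Kosti\'c and C. H. Yan: Multiparking functions, graph searching,
and the Tutte polynomial, {\it Advances in Applied Mathematics}
{\bf 40} (2008), 73--97; arXiv:math/0607602.

\bibitem{Maj}
S. N. Majumdar and D. Dhar: Equivalence between the Abelian sandpile
model and the $q\to0$ limit of the Potts model, {\it Physica A}
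{\bf 185} (1992), 129--145.

\bibitem{Perk}
D. Perkinson, Q. Yang, and K. Yu: $G$-parking functions and tree
inversions, {\it Combinatorica} {\bf 37} (2017), 269--282;
arXiv:1309.2201.

\bibitem{Post}
A. Postnikov and B. Shapiro: Trees, parking functions, syzygies, and
deformations of monomial ideals, {\it Transactions of the American
Mathematical Society} {\bf 356} (2004), 3109--3142.

\end{thebibliography}
\end{document}
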